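\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Feller semigroup generation with Osgood coefficients]
{Feller semigroup generation for degenerate L\'evy-type operators with Osgood coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{47D07, 47G20, 35Q84, 35A02, 60H10, 60J35}
\keywords{Semigroup generation, operator core, Kato inequality, Fokker-Planck equation, continuity equation, signed measures, Osgood condition}

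\begin{abstract}
We show that the test functions are a core for the Feller generator of a L\'evy driven SDE whose coefficients grow at most linearly and satisfy a local Osgood condition. No ellipticity, differentiability, or invertibility of the jumps is assumed. We also obtain a Kato inequality for measures and uniqueness of signed solutions of the Fokker-Planck equation. The Osgood condition is optimal even among well-posed equations. For every concave non-Osgood modulus we construct a vector field with that modulus which has a unique flow of homeomorphisms, but for which both the core property and signed uniqueness fail. This answers a question of Ambrosio and Bernard in the continuous case, which was left open by Bonicatto and Gusev.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines which moduli of continuity of the coefficients guarantee that the test functions are a core for the generator of a degenerate jump diffusion. The model is the autonomous SDE
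\begin{align}\label{sde}
dY_t={}&b(Y_{t-})dt+\sigma(Y_{t-})dB_t\\
\notag&+\int_U p(Y_{t-},\zeta)\tilde N(d\zeta,dt)+\int_{U'}p(Y_{t-},\zeta)N(d\zeta,dt).
\end{align}
Here $B$ is a Brownian motion, $N$ is a Poisson random measure with intensity $\fm(d\zeta)dt$, $\tilde N$ is its compensated version, and $U,U'$ are disjoint with $\fm(U')<\infty$. On $D(L):=C_c^\infty(\Rd)$ the generator has the form
\begin{align}\label{L}
Lf(x)={}&b(x)\cdot Df(x)+\tfrac12\tr\big(\sigma\sigma^T(x)D^2f(x)\big)\\
\notag&+\int\big[f(x+z)-f(x)-z\cdot Df(x)\big]\nu(x,dz)\\
\notag&+\int\big[f(x+z)-f(x)\big]\fn(x,dz),
\end{align}
where $\nu(x,\cdot)$ and $\fn(x,\cdot)$ are the images of $\fm|_U$ and $\fm|_{U'}$ under $p(x,\cdot)$. We will also allow kernels that are not given by an SDE. The laws of $Y_t$ solve the Fokker-Planck (FP) equation
\begin{equation}\label{FP}
\partial_t\mu_t=L^*\mu_t .
\end{equation}

Pathwise uniqueness for \eqref{sde} is known under Lipschitz conditions, and under conditions of Osgood type \cite{WY,XZ}. Through the superposition principle \cite{Fi,RXZ} it gives uniqueness of probability solutions of \eqref{FP}. It does not tell us whether the closure of $L$ is the full generator, that is, whether $C_c^\infty$ is a core. By the Hahn-Banach theorem, this requires that $L^*\mu=\lambda\mu$ with $\lambda>0$ has no non-zero \emph{signed} solution, and the two parts of a signed solution need not be solutions.

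\emph{Our main result is that the Osgood condition implies the core property, for arbitrary degeneracy and arbitrary L\'evy measures. No other concave modulus of continuity does so, even if the equation is assumed to be well-posed.}

The core property is what one has to check in order to apply the Trotter-Kato and Chernoff theorems to a scheme that is known to be consistent only on smooth functions. It is a hypothesis, for instance, in the approximation of Feller processes by Markov chains with L\'evy increments \cite{BS}. Our proof also gives uniqueness for \eqref{FP} among all signed measures with time-integrable total variation.

We follow a strategy that Chen and Jakobsen \cite{CJ} used for a different problem, generation in $L^1$ by uniformly elliptic FP operators with smooth coefficients. They split off the long jumps, control them by duality alone, and work only with the local part and the short jumps. Generation then follows from the Lumer-Phillips theorem, once the adjoint is shown to be dissipative on its maximal domain. We carry this out for the pair formed by $C_0$ and the finite measures.

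In \cite{CJ} dissipativity of the adjoint comes from elliptic regularity. That is not available here, since the maximal domain may contain singular measures. We construct test functions instead, by an implicit Euler scheme in which step $j$ uses coefficients regularized at scale $2^{-j}$ and has length proportional to $2^{-j}/\omega(2^{-j})$, where $\omega$ is the modulus. Bernstein's method, in the form developed by Ole\u{\i}nik for degenerate equations \cite{OR}, shows that the gradient grows by a factor close to one in each step. The reverse Poincar\'e inequality \cite[Section 4.7]{BGL} for the frozen L\'evy process makes the regularization errors summable. The Osgood condition says exactly that the scheme runs for infinite time, so these errors vanish in the time average. A large potential localizes the construction and leads to an inequality of Kato's type \cite{Ka}.

The example showing optimality has its own history. Ambrosio and Bernard \cite{AB} proved signed uniqueness for the continuity equation with an Osgood field, extending the log-Lipschitz result of \cite{BC}. They asked whether a flow of homeomorphisms would be enough. Bonicatto and Gusev \cite{BG} gave discontinuous counterexamples, with unbounded total variation in dimension one and bounded total variation in dimension two. They proved uniqueness for continuous autonomous fields with a unique flow on the line, and posed the general continuous case as a question. We give a continuous counterexample on the line, with bounded total variation and any prescribed concave non-Osgood modulus. As in \cite{AB,BG}, signed solutions are related to curves that follow the field both forward and backward in time. The construction is also reminiscent of Whitney's function that is non-constant on a critical arc \cite{Wh}. The recent non-Osgood examples of Colombo and Kumar \cite{CK} address a different phenomenon, non-uniqueness of trajectories on a set of positive measure.

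We turn to earlier work on generation. For non-degenerate jump operators there are pseudo-differential and parametrix methods, see \cite{BSW,GS}. For degenerate diffusions, the classical core theorem assumes that $b$ is Lipschitz and that $\sigma\sigma^T$ is $C^2$ with bounded second derivatives \cite[Theorem 8.2.5]{EK}. Cores for diffusions with Lipschitz coefficients are studied in \cite{DR}. K\"uhn \cite{Ku} characterizes when a well-posed L\'evy driven SDE defines a Feller process whose generator extends $L$. Closest to our setting is Kolokoltsov \cite[Theorem 1.1]{Ko}. He assumes that $b$, $\sigma$ and the short jump kernel are bounded and Lipschitz, the kernel in the Wasserstein distance, and proves that \emph{some extension} of $L$ generates a Feller semigroup.

Our theorem identifies Kolokoltsov's extension as the closure of $L$, so that it is unique. It also contains the classical core theorem, and it carries Osgood uniqueness for signed measures from first order equations to autonomous second order and non-local ones. We know of no earlier core theorem for general degenerate jump diffusions with Lipschitz coefficients, nor for general degenerate diffusions with Osgood coefficients.

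\subsection*{Outline}
Section \ref{sec:main} contains the hypotheses and the theorems. In Section \ref{sec:gen} we reduce the positive results to an approximation property of the short jump operator. This operator is regularized in Section \ref{sec:reg}, and the approximation property is proved in Section \ref{sec:app}. The counterexample is built in Section \ref{sec:ex}.

\subsection*{Notation}
$B_R$ is the open ball of radius $R$ about the origin. Matrices and tensors carry the Euclidean norm. We write $\norm{\cdot}_k$ and $\norm{\cdot}_{k+1/2}$ for the norms of $C^k_b(\Rd)$ and of the H\"older space $C_b^{k,1/2}(\Rd)$. The space $\M=C_0(\Rd)^*$ of finite signed measures has the norm $\norm\mu=|\mu|(\Rd)$. A Feller semigroup is a positive strongly continuous contraction semigroup on $C_0(\Rd)$.

\section{Semigroup generation}\label{sec:main}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0<\omega(r)$ for $r>0$. It is \emph{Osgood} if $\int_0^1dr/\omega(r)=\infty$. For measures $\nu,\nu'$ on $\Rd\setminus\{0\}$ with finite second moments, put
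\[
W(\nu,\nu')^2:=\inf_\Pi\int|z-z'|^2\,\Pi(dz,dz').
\]
The infimum is over \emph{couplings}, that is, measures on $\Rd\times\Rd$ whose marginals agree with $\nu$ and $\nu'$ on $\Rd\setminus\{0\}$.

Let $L$ be given by \eqref{L}, where $\nu$ and $\fn$ are non-negative Borel kernels from $\Rd$ to $\Rd\setminus\{0\}$. Our hypotheses are as follows.
\begin{itemize}
\item[\bf(H1)] There is a constant $K$ such that for all $x\in\Rd$,
\[
|b(x)|^2+|\sigma(x)|^2+\int|z|^2\nu(x,dz)\le K(1+|x|^2),\qquad \fn(x,\Rd)\le K.
\]
\item[\bf(H2)] For each $R>0$ there is an Osgood modulus $\omega=\omega_R$ such that for $|x|,|y|\le R$ and $r=|x-y|$,
\[
|b(x)-b(y)|\le\omega(r),\qquad|\sigma(x)-\sigma(y)|^2\le r\omega(r).
\]
\item[\bf(H3)] $\nu=\nu_1+\nu_2$, where $\nu_1(x,\cdot)$ is the image, restricted to $\Rd\setminus\{0\}$, of a fixed $\sigma$-finite measure $\fm$ on $U$ under $p(x,\cdot)\in L^2(U,\fm;\Rd)$. With the notation of (H2) and some constants $K_R$,
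\[
\int_U|p(x,\zeta)-p(y,\zeta)|^2\fm(d\zeta)\le r\omega(r),\qquad
W\big(\nu_2(x,\cdot),\nu_2(y,\cdot)\big)\le K_Rr.
\]
\end{itemize}
To regard $L$ as an operator in $C_0(\Rd)$ we also need:
\begin{itemize}
\item[\bf(F)] $Lf\in C_0(\Rd)$ for all $f\in C_c^\infty(\Rd)$.
\end{itemize}

\begin{rem}
With $\omega(r)=Cr$ and $\nu_2=0$, (H1)--(H3) are It\^o's conditions for \eqref{sde}. Without jumps, (H2) is the multidimensional condition of Watanabe and Yamada \cite{WY}. It allows $\omega(r)=r\log\frac1r\log\log\frac1r$ near zero, for example. The operators of \cite[Theorem 1.1]{Ko} satisfy (H1)--(H3) and (F) with $\nu_1=0$. Given (H1)--(H3), condition (F) restricts only the long jump operator $J$ of Section \ref{sec:gen}.
\end{rem}

\begin{thm}[Semigroup generation]\label{thm:gen}
Assume (H1)--(H3) and (F). The closure of $L$ in $C_0(\Rd)$ generates a conservative Feller semigroup. Hence exactly one Feller generator extends $L$, and $C_c^\infty(\Rd)$ is a core for it.
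\end{thm}

The next result does not need (F). Under (H1), $L\varphi$ is bounded for $\varphi\in C_c^\infty$; see \eqref{bdd}. The maximal domain $D(L^*)$ consists of those $\mu\in\M$ for which there is $L^*\mu\in\M$ with $\int L\varphi\,d\mu=\int\varphi\,d(L^*\mu)$ for all $\varphi\in C_c^\infty$. A \emph{signed solution} of \eqref{FP} on $(0,T)$ with datum $\mu_0\in\M$ is a Borel family $(\mu_t)$ with $\int_0^T\norm{\mu_t}dt<\infty$ such that, for each $\varphi\in C_c^\infty$,
\[
\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\int_0^t\!\!\int L\varphi\,d\mu_s\,ds\qquad\text{for a.e. }t.
\]

\begin{thm}[Kato inequality and uniqueness]\label{thm:kato}
Assume (H1)--(H3).

\textbf{(a)} For $\mu\in D(L^*)$, $\lambda\ge0$, and $0\le\varphi\in C_c^\infty(\Rd)$,
\[
\int(\lambda\varphi-L\varphi)\,d|\mu|\le\int\varphi\,d|\lambda\mu-L^*\mu|.
\]

\textbf{(b)} $L^*$ is dissipative: $\lambda\norm\mu\le\norm{\lambda\mu-L^*\mu}$ for $\mu\in D(L^*)$ and $\lambda>0$.

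\textbf{(c)} Two signed solutions of \eqref{FP} with the same datum agree for a.e.\ $t$.
\end{thm}

Well-posedness of the underlying equation cannot replace the Osgood condition.

\begin{thm}[Optimality]\label{thm:ex}
Let $\omega$ be a modulus that is not Osgood. There is a compactly supported $v:\R^2\to\R$ with
\begin{equation}\label{vmod}
|v(t,y)-v(t',y')|\le3|t-t'|+\omega(|y-y'|)
\end{equation}
and the following properties.

\textbf{(a)} Exactly one solution of $y'=v(t,y)$ passes through each point of $\R^2$. These solutions form a flow of homeomorphisms of $\R$.

\textbf{(b)} The equation $\partial_t\mu_t+\partial_y(v\mu_t)=0$ has a non-zero distributional solution with zero initial datum and $\sup_t\norm{\mu_t}<\infty$.

\textbf{(c)} The martingale problem for $L=\partial_1+v\,\partial_2$ on $C_c^\infty(\R^2)$ is well-posed and defines a Feller process, but $C_c^\infty(\R^2)$ is not a core for its generator.
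\end{thm}

\begin{rem}
\textbf{(a)} The drift $(1,v)$ has modulus $C\omega$. Thus Theorems \ref{thm:gen} and \ref{thm:kato} fail for every non-Osgood modulus. If $\omega(r)=r\log^2\frac1r$ near zero, then $v$ is H\"older continuous of every order below one.

\textbf{(b)} By Theorem \ref{thm:kato} (b) and duality, $(\lambda-L)C_c^\infty$ is dense in $L^q(m)$ for all $\lambda>0$, $1\le q<\infty$, and all finite measures $m\ge0$.

\textbf{(c)} We treat only autonomous operators, and $\nu_2$ has to be Lipschitz. The first order theorem of \cite{AB} allows measurable time dependence and a diagonal form of the Osgood condition, so it is not entirely contained in ours.

\textbf{(d)} We use the method of \cite{CJ} but none of its results. In particular, the adjoint of the long jump operator acts here on measures. It need not preserve $L^1$, as the example $\fn(x,\cdot)=\delta_{-x}$, $x\neq0$, shows.
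\end{rem}

\section{Properties of $L$ and proof of generation}\label{sec:gen}

Fix a radially non-increasing $\kappa\in C_c^\infty(B_1)$ with $\kappa=1$ on $B_{1/2}$. A constant triplet $(b,\sigma,\nu)$ has \emph{size} $|b|^2+|\sigma|^2+\int|z|^2\nu(dz)$. For a triplet of finite size and $\phi\in C_b^2$, define
\begin{align*}
\ell^0(\phi)&:=b\cdot D\phi(0)+\tfrac12\tr(\sigma\sigma^TD^2\phi(0))+\int[\phi(z)-\phi(0)-z\cdot D\phi(0)]\nu(dz),\\
\ell(\phi)&:=\ell^0\big(\kappa\,(\phi-\phi(0))\big),\\
\gamma(\phi)&:=\ell(\phi^2)-2\phi(0)\ell(\phi)=|\sigma^TD\phi(0)|^2+\int|\phi(z)-\phi(0)|^2\kappa(z)\nu(dz).
\end{align*}
For vector-valued $\phi$ we sum $\gamma$ over the components. Note that $\ell$ is the functional $\ell^0$ of the triplet $\big(b-\int(1-\kappa)z\,d\nu,\ \sigma,\ \kappa\nu\big)$, whose jumps lie in $B_1$.

Let $\ell_x$ and $\gamma_x$ correspond to $(b(x),\sigma(x),\nu(x,\cdot))$. Then
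\[
L=S+J,\qquad Sf(x):=\ell_x\big(f(x+\cdot)\big),\qquad Jf:=Qf-cf,
\]
where
\[
q:=(1-\kappa)\nu+\fn,\qquad Qf(x):=\int f(x+z)\,q(x,dz),\qquad c(x):=q(x,\Rd).
\]
The short jump operator $S$ enlarges supports by at most one. It maps $C_c^\infty$ into $C_c$ by Lemma \ref{lem:trip} below. By (H1) and Chebyshev's inequality, $c$ is locally bounded and $\nu(x,\{|z|\ge|x|/2\})\le8K$ for $|x|\ge1$. Treating $|x|\le2R$ and $|x|>2R$ separately, we get for $R\ge1$
\begin{equation}\label{bdd}
\norm{Q1_{B_R}}_\infty<\infty,\qquad\norm{Lw}_\infty\le C_R\norm w_2\quad\text{for }w\in C_c^2(B_R).
\end{equation}
The same splitting shows that the functions $\kappa_R:=\kappa(\cdot/R)$ satisfy
\begin{equation}\label{cut}
\sup_{R\ge1}\norm{L\kappa_R}_\infty<\infty,\qquad L\kappa_R\to0\ \text{ pointwise as }R\to\infty.
\end{equation}

The main work lies in the next proposition, which is proved in Sections \ref{sec:reg} and \ref{sec:app}.

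\begin{prop}\label{prop:app}
Assume (H1)--(H3). Let $\lambda\ge0$ and $0\le\varphi\in C_c^\infty(B_\varrho)$. Let $\chi\in C_c^\infty(B_{\varrho+3})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{\varrho+2}$, and put
\[
A:=\norm{S\varphi}_\infty+2,\qquad F:=\lambda\varphi-S\varphi+A.
\]
Suppose that $f\in C_c^\infty$ and $|f|\le F-\eta$ for some $\eta>0$. Then there are functions $w_n\in C_c^2(B_{\varrho+3})$ and numbers $e_n\to0$ such that
\[
|w_n|\le\varphi+e_n,\qquad|(\lambda-S)w_n-\chi f|\le A\chi+e_n .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:kato}]
\textbf{(a)} Put $g=\lambda\mu-L^*\mu$. Take $\varrho$ with $\varphi\in C_c^\infty(B_\varrho)$, and $N\ge\sup_{B_{\varrho+3}}c$. By \eqref{bdd} and mollification, the identity defining $L^*\mu$ holds for test functions in $C_c^2$. So for $w\in C_c^2(B_{\varrho+3})$,
\[
\int(\lambda+N-S)w\,d\mu=\int w\,dg+\int\big[(N-c)w+Qw\big]d\mu.
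\]
Apply Proposition \ref{prop:app} with $\lambda+N$ in place of $\lambda$, and insert $w=w_n$. The map $w\mapsto(N-c)w+Qw$ preserves positivity on functions supported in $B_{\varrho+3}$. Using \eqref{bdd} and letting $n\to\infty$, we find
\[
\int\chi f\,d\mu-A\int\chi\,d|\mu|\le\int\varphi\,d|g|+\int(N\varphi+J\varphi)\,d|\mu|.
\]
The function $F$ is continuous and $F\ge2$. Hence the supremum of $\int\chi f\,d\mu$ over all admissible $f$ is $\int\chi F\,d|\mu|$. Since $\chi=1$ on the supports of $\varphi$ and $S\varphi$, we have $\chi F-A\chi=(\lambda+N)\varphi-S\varphi$. The terms with $N$ cancel, and (a) follows.

\textbf{(b)} Take $\varphi=\kappa_R$ in (a), and let $R\to\infty$ using \eqref{cut}.

\textbf{(c)} We use Ljubi\v c's Laplace transform argument, cf.\ \cite[Section 4.1]{Pa}. Let $(\mu_t)$ be a signed solution with datum zero, and let $T'<T$. Choose $\vartheta\in C^1[0,T]$ with $\vartheta=1$ on $[0,T']$ and $\vartheta(T)=0$. Integration by parts shows that $m_\lambda:=\int_0^Te^{-\lambda t}\vartheta(t)\mu_t\,dt$ belongs to $D(L^*)$, with
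\[
\lambda m_\lambda-L^*m_\lambda=\int_{T'}^Te^{-\lambda t}\vartheta'(t)\mu_t\,dt.
\]
By (b), $\norm{m_\lambda}\le Ce^{-\lambda T'}$ for $\lambda\ge1$. For $\varphi\in C_c^\infty$, let $\Phi$ be the continuous version of $t\mapsto\int\varphi\,d\mu_t$. It follows that $\int_0^{T'}e^{\lambda s}\Phi(T'-s)\,ds$ is bounded for $\lambda\ge1$. A continuous function with this property vanishes on $[0,T']$ \cite[Lemma 4.1.1]{Pa}. Now let $\varphi$ run through a countable set that is dense in $C_0$, and let $T'\uparrow T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We use the following form of the Lumer-Phillips theorem \cite[Theorem 4.2.2]{EK}. If a densely defined operator $L$ in $C_0(\Rd)$ satisfies the positive maximum principle, and $\lambda-L$ has dense range for some $\lambda>0$, then its closure generates a Feller semigroup.

The maximum principle is clear from \eqref{L}. A measure $\mu$ that annihilates the range lies in $D(L^*)$ and solves $L^*\mu=\lambda\mu$. It is zero by Theorem \ref{thm:kato} (b). Hence the closure of $L$ generates a Feller semigroup $T_t$. Letting $R\to\infty$ in $T_t\kappa_R-\kappa_R=\int_0^tT_sL\kappa_R\,ds$ and using \eqref{cut}, we see that it is conservative. Finally, no proper extension of a generator is a generator.
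\end{proof}

\section{Regularized operators -- estimates for the short jump part}\label{sec:reg}

We begin by comparing two constant triplets.

\begin{lem}\label{lem:trip}
Let $\ell$ and $\ell'$ belong to triplets $(b,\sigma,\nu)$ and $(b',\sigma',\nu')$ of size at most $M$, and put $\delta^2=|\sigma-\sigma'|^2+W(\nu,\nu')^2$. Then for $\phi\in C_b^2$,
\[
|\ell'(\phi)-\ell(\phi)|\le C_M\Big[(|b-b'|+\delta)\norm\phi_1+\delta\,\gamma(D\phi)^{1/2}+\delta^2\norm\phi_2\Big].
\]
\end{lem}

\begin{proof}
Put $\psi=\kappa(\phi-\phi(0))$, $H=D^2\psi(0)=D^2\phi(0)$, and $e=\sigma'-\sigma$. The drift terms differ by at most $|b-b'|\,|D\phi(0)|$. The diffusion terms differ by
\[
\big|\tr(e^TH\sigma)+\tfrac12\tr(e^THe)\big|\le\delta\,\gamma(D\phi)^{1/2}+C\delta^2\norm\phi_2 .
\]
Let $\Psi(z)=\psi(z)-z\cdot D\psi(0)$. Both $\Psi$ and $D\Psi$ vanish at zero. For any coupling $\Pi$, the jump terms differ by
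\[
\Big|\int[\Psi(z')-\Psi(z)]\,d\Pi\Big|\le\int\Big[|D\Psi(z)|\,|z'-z|+C\norm\phi_2|z'-z|^2\Big]d\Pi .
\]
By the Cauchy-Schwarz inequality, the infimum of the right side over $\Pi$ is at most $\delta(\int|D\Psi|^2d\nu)^{1/2}+C\delta^2\norm\phi_2$. Finally,
\[
D\Psi=\kappa\,(D\phi-D\phi(0))+(\kappa-1)D\phi(0)+(\phi-\phi(0))D\kappa .
\]
The last two terms vanish on $B_{1/2}$, and $\nu(B_{1/2}^c)\le4M$. Since $\kappa^2\le\kappa$, we get $\int|D\Psi|^2d\nu\le2\gamma(D\phi)+C_M\norm\phi_1^2$.
\end{proof}

\subsection{The operators $S^\eps$}
We first make the hypotheses global. Let $R=\varrho+4$. Put $\pi(x)=x$ for $|x|\le R$, and $\pi(x)=(2R-|x|)^+x/|x|$ otherwise. This is a $1$-Lipschitz map into $\bar B_R$. Composing the coefficients with $\pi$ does not change $Sw$ when $w$ is supported in $B_{\varrho+3}$.

For the proof of Proposition \ref{prop:app} we may therefore assume that the triplets have bounded size and are constant outside $B_{2R}$, and that (H2) and (H3) hold on all of $\Rd$. We may also assume $\omega(r)\ge r$, because $\omega(r)+r$ is Osgood by concavity. Then
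\[
k=k(\eps):=\omega(\eps)/\eps\quad\text{satisfies}\quad1\le k\le C/\eps\quad\text{for }0<\eps\le1.
\]

Let $\rho$ be the standard mollifier, a multiple of $\exp(-1/(1-|x|^2))$ on $B_1$, and let $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. Note that $\int_{B_1}|\partial^\alpha\rho|^2/\rho<\infty$ for all $\alpha$.

We regularize twice. First let $\tilde b,\tilde\sigma,\tilde p$ be the convolutions in $x$ of $b,\sigma,p$ with $\rho_\eps$, where $p$ is viewed as an $L^2(\fm)$-valued function. Let $\tilde\nu(y,\cdot)$ be the sum of $\nu_2(y,\cdot)$ and the image of $\fm$ under $\tilde p(y,\cdot)$. Let $\tilde\ell_y,\tilde\gamma_y$ belong to $(\tilde b(y),\tilde\sigma(y),\tilde\nu(y,\cdot))$. Then we average the functionals themselves and add viscosity:
\[
\ell^\eps_x(\phi):=\int\rho_\eps(x-y)\tilde\ell_y(\phi)\,dy+\eps^2\Delta\phi(0),\qquad S^\eps u(x):=\ell_x^\eps\big(u(x+\cdot)\big).
\]
The corresponding quadratic forms are
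\begin{gather*}
\gamma_x^\eps(\phi):=\int\rho_\eps(x-y)\tilde\gamma_y(\phi)\,dy+2\eps^2|D\phi(0)|^2,\\
\Gamma^\eps(u)(x):=\gamma_x^\eps\big(u(x+\cdot)\big)=\big(S^\eps|u|^2-2u\cdot S^\eps u\big)(x).
\end{gather*}
The operator $S^\eps$ is of L\'evy type, with jumps in $B_1$ and triplets of uniformly bounded size.

\begin{lem}\label{lem:reg}
There is $C$ such that for all $\eps\in(0,1]$, $x,y\in\Rd$, and $\phi\in C_b^2$:

\textbf{(a)} With $r=|x-y|+\eps$,
\[
|\ell_y^\eps(\phi)-\ell_x(\phi)|\le C\Big[\omega(r)\norm\phi_1+\big(r\omega(r)\gamma_x(D\phi)\big)^{1/2}+r\omega(r)\norm\phi_2\Big].
\]

\textbf{(b)} For $1\le|\alpha|\le3$,
\[
|\partial_x^\alpha\ell_x^\eps(\phi)|\le C\eps^{1-|\alpha|}\Big[k\norm\phi_1+\big(k\gamma_x^\eps(D\phi)\big)^{1/2}\Big].
\]
\end{lem}

\begin{proof}
Images of $\fm$ under two maps are coupled by the image under the pair, and couplings can be added. So $W^2$ is bounded by the squared $L^2(\fm)$ distance of the maps plus the contribution of $\nu_2$.

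\textbf{(a)} Let $|y'-y|\le\eps$, and compare $\tilde\ell_{y'}$ with $\ell_x$ by Lemma \ref{lem:trip}. The drifts differ by at most $\omega(2r)\le2\omega(r)$, and $\delta^2\le Cr\omega(r)\le C\omega(r)^2$. Now average over $y'$, and note that $\eps^2\le r\omega(r)$.

\textbf{(b)} The Lipschitz constant of $\tilde b$ is at most $Ck$. Those of $\tilde\sigma$, $\tilde p$ and $\nu_2$ are at most $C\sqrt k$. By Lemma \ref{lem:trip}, $y\mapsto\tilde\ell_y(\phi)$ is locally Lipschitz. The term with $\delta^2$ does not contribute to its derivative, so
\[
|D_y\tilde\ell_y(\phi)|\le C\big[k\norm\phi_1+(k\tilde\gamma_y(D\phi))^{1/2}\big]\qquad\text{for a.e. }y.
\]
In $\partial_x^\alpha\ell_x^\eps(\phi)$, put one derivative on $\tilde\ell_y(\phi)$ and the remaining ones, $\partial^{\alpha'}$, on $\rho_\eps$. The claim follows since
\[
\int|\partial^{\alpha'}\rho_\eps(x-y)|\,\tilde\gamma_y(D\phi)^{1/2}dy
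\le\Big(\int_{B_\eps}\frac{|\partial^{\alpha'}\rho_\eps|^2}{\rho_\eps}\Big)^{1/2}\gamma_x^\eps(D\phi)^{1/2},
\]
and the first factor on the right is $C\eps^{1-|\alpha|}$.
\end{proof}

\begin{lem}\label{lem:solv}
Let $\eps\in(0,1]$, and let $a\in C_b^\infty$ with $\inf a>0$.

\textbf{(a)} If $u\in C_b^2$ and $(a-S^\eps)u\le0$, then $u\le0$.

\textbf{(b)} The operator $a-S^\eps:C_b^{5,1/2}\to C_b^{3,1/2}$ is bijective.
\end{lem}

\begin{proof}
\textbf{(a)} Let $\langle x\rangle=(1+|x|^2)^{1/2}$, so that $S^\eps\langle\cdot\rangle\le C$. For $s>0$, let $x_s$ be a maximum point of $u-s\langle\cdot\rangle$. Then $a(x_s)u(x_s)\le S^\eps u(x_s)\le Cs$, while $u(x_s)\to\sup u$ as $s\to0$.

\textbf{(b)} Write $S^\eps=E+I$, where $E$ is the differential part and
\begin{gather*}
Iu(x)=\int\rho_\eps(x-y)I_yu(x)\,dy,\\
I_yu(x)=\int[u(x+z)-u(x)-z\cdot Du(x)]\kappa(z)\tilde\nu(y,dz).
\end{gather*}
The operator $E$ is uniformly elliptic with $C_b^\infty$ coefficients. By Schauder theory, $a-E$ is an isomorphism between the two spaces \cite[Section 4.3]{Kr}.

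For $r\le\frac12$, the function
\[
y\mapsto\int|z|^2\kappa(z/r)\,\tilde\nu(y,dz)=\tilde\ell_y\big(|\cdot|^2\kappa(\cdot/r)\big)-|\tilde\sigma(y)|^2
\]
is continuous, is constant outside $B_{2R+1}$, and decreases to zero as $r\downarrow0$. By Dini's theorem, $m(r):=\sup_y\int_{|z|<r}|z|^2\tilde\nu(y,dz)\to0$. Each $I_y$ commutes with translations, so splitting the jumps at $|z|=r$ gives
\[
\norm{Iu}_{3+1/2}\le C_\eps\sup_y\norm{I_yu}_{3+1/2}\le C_\eps\big(m(r)\norm u_{5+1/2}+r^{-2}\norm u_{4+1/2}\big).
\]
By interpolation, $\norm{Iu}_{3+1/2}\le\delta\norm u_{5+1/2}+C_{\eps,\delta}\norm u_\infty$ for every $\delta>0$. The proof of (a) applies to $E+sI$ for $s\in[0,1]$, and gives $\norm u_\infty\le C\norm{(a-E-sI)u}_\infty$. Hence $\norm u_{5+1/2}\le C_{\eps,a}\norm{(a-E-sI)u}_{3+1/2}$, uniformly in $s$. The method of continuity completes the proof.
\end{proof}

\subsection{An interpolation inequality for frozen coefficients}
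Fix a triplet of finite size. Let $Gu(x)=\ell(u(x+\cdot))$ and $\Gamma(u)(x)=\gamma(u(x+\cdot))$. Let $P_su(x)=\mathbb E\,u(x+X_s)$, where $X$ is the L\'evy process generated by $G$.

\begin{lem}\label{lem:interp}
For $u\in C_b^{4,1/2}$ and $\tau>0$,
\[
\Gamma(u)^{1/2}\le\tau^{-1/2}\norm u_\infty+\int_0^\tau s^{-1/2}\big(P_s|Gu|^2\big)^{1/2}ds .
\]
\end{lem}

\begin{proof}
The quantity $\Gamma(g)(x)^{1/2}$ is a Hilbert space norm of the pair
\[
\big(\sigma^TDg(x),\ g(x+\cdot)-g(x)\big),
\]
which is linear in $g$ and commutes with translations. Jensen's inequality therefore gives $\Gamma(P_rg)\le P_r\Gamma(g)$. For $g\in C_b^{2,1/2}$, differentiating $r\mapsto P_r(P_{s-r}g)^2$ yields the reverse Poincar\'e inequality
\[
P_sg^2-(P_sg)^2=\int_0^sP_r\Gamma(P_{s-r}g)\,dr\ge s\,\Gamma(P_sg).
\]
Apply it to $g=u$ and $g=Gu$, and use Minkowski's inequality in the identity $u=P_\tau u-\int_0^\tau P_sGu\,ds$.
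\end{proof}

\section{Approximate solutions -- proof of Proposition \ref{prop:app}}\label{sec:app}

We keep the reductions of Section \ref{sec:reg}. For $\theta\in(0,1)$ and $j_0\in\mathbb N$ to be chosen, set
\[
\eps_j=2^{-j},\qquad t_j=\frac{\theta}{k(\eps_j)},\qquad h_j=\varphi+\eps_j,\qquad V_j=\frac A{h_j}.
\]
Since $\int_{\eps_j}^{2\eps_j}dr/\omega(r)\le1/k(\eps_j)$, the Osgood condition gives
\begin{equation}\label{time}
\sum_jt_j=\infty .
\end{equation}
Let $u_{j_0}=0$. For $j>j_0$, Lemma \ref{lem:solv} gives a unique $u_j\in C_b^{5,1/2}$ with
\begin{equation}\label{scheme}
\frac{u_j-u_{j-1}}{t_j}+(\lambda+V_j-S^{\eps_j})u_j=f .
\end{equation}
Constants $C$ may depend on the coefficients and on $\lambda,\varphi,\chi,f$, but never on $j$. Within a single step we drop the index $j$ and write $k=k(\eps_j)$.

\subsection{Derivative estimates}

\begin{lem}\label{lem:bern}
One can choose $\theta$ and $j_0$ such that for all $j>j_0$:

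\textbf{(a)} $|u_j|\le h_j$.

\textbf{(b)} $|Du_j|+\eps_j|D^2u_j|+\eps_j^2|D^3u_j|\le C\eps_j^{-1/10}$.

\textbf{(c)} $t_j|Du_j|\le C\eps_j^{2/5}$ on $\{\varphi=0\}$.
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\theta$ or $j_0$. We enlarge $j_0$ finitely many times, in a way that may depend on $\theta$.

\emph{Step I. The bound on $u_j$.}
By Lemma \ref{lem:reg} (a), $\norm{(S^\eps-S)\varphi}_\infty\le C\omega(\eps)$. Also $(h_{j-1}-h_j)/t=\omega(\eps)/\theta$. So for $j_0$ large,
\begin{equation}\label{barrier}
(V-S^\eps)h=A-S^\eps\varphi\ge1,
\end{equation}
and
\[
\frac{h_j-h_{j-1}}t+(\lambda+V-S^\eps)h_j\ge F-\eta\ge|f|.
\]
Part (a) follows by induction from Lemma \ref{lem:solv} (a).

\emph{Step II. The differentiated equation.}
Put
\[
Z=Z_j=(Du_j,\ \eps_jD^2u_j,\ \eps_j^2D^3u_j),\qquad\Lambda_j^2=1+\sup|Z_j|^2 .
\]
Let $Z'$ be the same expression with $u_{j-1}$ in place of $u_j$, keeping the weights $\eps_j$. Then $|Z'|\le|Z_{j-1}|$. Differentiating \eqref{scheme} gives
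\begin{equation}\label{Z}
\frac{Z-Z'}t+(\lambda+V-S^\eps)Z=\mathcal R .
\end{equation}
We claim that
\begin{equation}\label{R}
|\mathcal R|\le C\Big[1+\sqrt V+\sqrt\eps\,V|Z|+k\Lambda_j+\big(k\Gamma^\eps(Z)\big)^{1/2}\Big].
\end{equation}

Consider the component $\eps^{m-1}\partial^\beta u$ of $Z$, where $|\beta|=m$. By Leibniz' rule, the corresponding component of $\mathcal R$ is the sum of $\eps^{m-1}\partial^\beta f$ and fixed multiples of
\[
\eps^{m-1}(\partial_x^\alpha\ell_x^\eps)\big(\partial^{\beta-\alpha}u(x+\cdot)\big)
\quad\text{and}\quad
\eps^{m-1}\partial^\alpha V\,\partial^{\beta-\alpha}u,
\]
where $\alpha\le\beta$ and $i:=|\alpha|\ge1$. By Lemma \ref{lem:reg} (b), a term of the first kind is bounded by
\[
C\eps^{m-i}\Big[k\norm u_{m-i+1}+\big(k\Gamma^\eps(D^{m-i+1}u)\big)^{1/2}\Big]\le C\Big[k\Lambda_j+\big(k\Gamma^\eps(Z)\big)^{1/2}\Big].
\]

For the second kind, recall that $|D\varphi|^2\le2\norm{D^2\varphi}_\infty\varphi$, because $\varphi\ge0$. This gives $|D^iV|\le CVh^{-i/2}$ for $i\le3$. Moreover $\eps/\sqrt h\le\sqrt\eps$. If $i<m$, the term is therefore at most
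\[
C(\eps/\sqrt h)^iV|Z|\le C\sqrt\eps\,V|Z|.
\]
If $i=m$, we use $|u|\le h$ and get the bound $C(\eps/\sqrt h)^{m-1}V\sqrt h\le C\sqrt{AV}$. This proves \eqref{R}. For the components with $m=1$, the same argument gives \eqref{R} with $\Gamma^\eps(Du)$ in place of $\Gamma^\eps(Z)$.

\emph{Step III. The maximum principle.}
Multiply \eqref{Z} by $2Z$. We have
\[
2Z\cdot(Z-Z')\ge|Z|^2-|Z'|^2,\qquad-2Z\cdot S^\eps Z=-S^\eps|Z|^2+\Gamma^\eps(Z).
\]
For $j_0$ large, \eqref{R} and Young's inequality give
\[
2|Z||\mathcal R|\le V|Z|^2+\Gamma^\eps(Z)+C_1k\Lambda_j^2,
\]
with $C_1$ independent of $j$, $j_0$ and $\theta$. Since $kt=\theta$, we obtain
\begin{equation}\label{sub}
\Big(\frac1t+V-S^\eps\Big)|Z|^2\le\frac1t\big(\Lambda_{j-1}^2-1+C_1\theta\Lambda_j^2\big).
\end{equation}
Comparison with a constant yields $\Lambda_j^2\le\Lambda_{j-1}^2+C_1\theta\Lambda_j^2$. Fix $\theta$ with $1-C_1\theta\ge2^{-1/5}$, and then fix $j_0$. As $\Lambda_{j_0}=1$, we get $\Lambda_j^2\le\eps_j^{-1/5}$, which is (b).

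The right side of \eqref{sub} is now at most $2\eps^{-1/5}/t$. By \eqref{barrier} and comparison, $|Z|^2\le2\eps^{-1/5}h/t$. On $\{\varphi=0\}$ we have $h=\eps$, and (c) follows since $t\le1$.
\end{proof}

\subsection{The regularization error}
From now on constants may depend on $\theta$. The Hessian bound alone would not make the errors summable. Lemma \ref{lem:interp} supplies an extra factor $\eps^{1/5}$.

\begin{lem}\label{lem:err}
For $j>j_0$ we have $t_j\norm{(S^{\eps_j}-S)u_j}_\infty\le C\eps_j^{1/10}$.
\end{lem}

\begin{proof}
Put $\Lambda=\eps^{-1/10}$, and let $g$ be a first order partial derivative of $u=u_j$. By Lemma \ref{lem:bern} (b),
\[
\norm g_\infty+\eps\norm g_1+\eps^2\norm g_2\le C\Lambda,\qquad\Gamma^\eps(Du)\le C\Lambda^2\eps^{-2}.
\]
Each of $1/t$, $k$ and $V$ is at most $C/\eps$. The components of \eqref{Z} with $m=1$ therefore give
\[
\norm{S^\eps g}_\infty\le C\Lambda\eps^{-3/2}.
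\]

Fix $x$, and let $G,\Gamma,P_s,X$ belong to the triplet frozen at $x$. For $y\in\Rd$ and $r=|y-x|+\eps$,
\[
|Gg(y)-S^\eps g(y)|=\big|(\ell_x-\ell_y^\eps)(g(y+\cdot))\big|\le C\big(\norm g_1+\sqrt r\,\norm g_2\big).
\]
For $r\le1$ this follows from Lemma \ref{lem:reg} (a). For $r>1$ it holds because the triplets have bounded size. Hence
\[
|Gg(y)|^2\le C\Lambda^2\eps^{-4}\big(\eps+|y-x|\big).
\]
Take $\tau=\eps^{8/5}$. We have $\mathbb E|X_s|\le C\sqrt s$ for $s\le1$, and $\eps\le\sqrt\tau$. So $P_s|Gg|^2(x)\le C\Lambda^2\eps^{-4}\sqrt\tau$ for $s\le\tau$. Lemma \ref{lem:interp} now gives
\[
\Gamma(g)(x)^{1/2}\le C\Lambda\big(\tau^{-1/2}+\eps^{-2}\tau^{3/4}\big)=2C\Lambda\eps^{-4/5}.
\]
Thus $\gamma_x(Du(x+\cdot))^{1/2}\le C\Lambda\eps^{-4/5}$. By Lemma \ref{lem:reg} (a) with $y=x$,
\[
|(S^\eps-S)u(x)|\le C\big[\eps k\norm u_1+\sqrt k\,\Lambda\eps^{1/5}+\eps^2k\norm u_2\big]\le Ck\Lambda\eps^{1/5}.
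\]
Multiply by $t=\theta/k$ to conclude.
\end{proof}

\subsection{Time averages}

\begin{proof}[Proof of Proposition \ref{prop:app}]
Let $\mathcal C_j=S(\chi u_j)-\chi Su_j$. Explicitly,
\begin{align*}
\mathcal C_j(x)={}&u_j(x)S\chi(x)+\sigma^TD\chi(x)\cdot\sigma^TDu_j(x)\\
&+\int[\chi(x+z)-\chi(x)][u_j(x+z)-u_j(x)]\kappa(z)\nu(x,dz).
\end{align*}
This vanishes for $|x|<\varrho+1$. For all other $x$ we have $\varphi=0$ on $x+B_1$, and $|\mathcal C_j(x)|\le C\sup_{x+B_1}(|u_j|+|Du_j|)$. By Lemma \ref{lem:bern} (a) and (c),
\begin{equation}\label{comm}
t_j\norm{\mathcal C_j}_\infty\le C\eps_j^{2/5}.
\end{equation}

For $n>j_0$, define
\[
s_n=\sum_{j=j_0+1}^nt_j,\qquad w_n=\frac1{s_n}\sum_{j=j_0+1}^nt_j\,\chi u_j .
\]
Lemma \ref{lem:bern} (a) gives $|w_n|\le\varphi+1/s_n$ and $|V_ju_j|\le A$. By \eqref{scheme},
\[
t_j(\lambda-S)(\chi u_j)=\chi\big[t_jf-t_jV_ju_j-(u_j-u_{j-1})+t_j(S^{\eps_j}-S)u_j\big]-t_j\mathcal C_j .
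\]
Sum over $j$. The differences telescope to $u_n$, which is bounded. The last two terms are summable by Lemma \ref{lem:err} and \eqref{comm}. Therefore
\[
|(\lambda-S)w_n-\chi f|\le A\chi+C/s_n,
\]
and $s_n\to\infty$ by \eqref{time}.
\end{proof}

\section{Non-Osgood drifts -- proof of Theorem \ref{thm:ex}}\label{sec:ex}

This section is independent of Sections \ref{sec:gen}--\ref{sec:app}. The field will squeeze each band of trajectories during a few short time intervals, and the same is repeated inside the squeezed bands. The intervals are ordered so that a curve can cross all the bands only by moving both forward and backward in time.

We may replace $\omega$ by $\min(\omega(r),\sqrt r)$, which is again a non-Osgood modulus. Fix a smooth $\Theta:\R\to[-1,1]$, supported in $(0,1)$, with $\Theta=-1$ on $[\frac15,\frac25]$ and $\Theta=1$ on $[\frac35,\frac45]$. Let
\[
N_n=2^{n+1},\qquad\tau_0=1,\qquad\tau_{n+1}=\frac{\tau_n}{25N_n}.
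\]
Since $\omega$ is not Osgood, we can choose numbers $\eta_n>0$ successively so that
\begin{equation}\label{eta}
\eta_n\le\tau_n,\qquad N_n\eta_{n+1}<\frac{\eta_n}2,\qquad\norm\Theta_2\int_0^{\eta_n}\frac{dr}{\omega(r)}\le\tau_n^2 .
\end{equation}

\subsection{The vector field}
We call $[\frac15\tau_n,\frac25\tau_n]$ and $[\frac35\tau_n,\frac45\tau_n]$ the \emph{plateaus} of the rectangle $[0,\tau_n]\times[0,\eta_n]$.

\begin{lem}\label{lem:block}
There is a Lipschitz function $\hat v_n$ on $\R^2$ that vanishes outside this rectangle and at plateau times, with
\[
|\hat v_n|\le\omega(\eta_n),\qquad|\partial_t\hat v_n|\le3,\qquad|\hat v_n(t,y)-\hat v_n(t,y')|\le\omega(|y-y'|).
\]
Its flow from time $0$ is the identity at time $\tau_n$. On the first plateau the flow maps $[0,\eta_n/2]$ affinely onto $[0,N_n\eta_{n+1}]$. On the second it maps $[\eta_n/2,\eta_n]$ affinely onto $[\eta_n-N_n\eta_{n+1},\eta_n]$.
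\end{lem}

\begin{proof}
Write $\tau=\tau_n$, $\eta=\eta_n$, and $e=N_n\eta_{n+1}$. Define $m(t)\in[e,\eta-e]$ by
\[
\int_{\eta/2}^{m(t)}\frac{dy}{\omega(\min(y,\eta-y))}=\Theta(t/\tau)\int_e^{\eta/2}\frac{dr}{\omega(r)},
\]
and put $\xi=\min(m,\eta-m)$. Then $m'=\vartheta(t)\omega(\xi)$, where $\vartheta$ is smooth and $|\vartheta|,|\vartheta'|\le1$ by \eqref{eta}. Hence $m'$ is Lipschitz, and by concavity $|m''|\le\omega(\xi)+\omega(\xi)^2/\xi\le2$ almost everywhere. Set
\[
\hat v_n(t,y)=m'(t)\Big[\min\Big(\frac y{m(t)},\frac{\eta-y}{\eta-m(t)}\Big)\Big]^+ .
\]
Then $|\hat v_n|\le\omega(\xi)$ and $|\partial_t\hat v_n|\le|m''|+|m'|^2/\xi\le3$. For fixed $t$, the function $\hat v_n(t,\cdot)$ has one sign and slope at most $\omega(\xi)/\xi$. Its increment over a distance $r$ is thus at most $\omega(\xi)\min(1,r/\xi)\le\omega(r)$.

The flow maps the two halves of $[0,\eta]$ affinely onto $[0,m(t)]$ and $[m(t),\eta]$. Finally, $m=e$ on the first plateau, $m=\eta-e$ on the second, and $m(\tau)=\eta/2$.
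\end{proof}

We now define \emph{boxes of level $n$}, which are translates of $[0,\tau_n]\times[0,\eta_n]$. Each box $Q$ carries the corresponding translate of $\hat v_n$, and $T(Q)$ denotes its time interval. The only box of level $0$ is $Q_0=[0,1]\times[0,\eta_0]$.

Let $Q$ have level $n$. Divide its left side into $2N_n$ equal parts. Under the flow of Lemma \ref{lem:block} they sweep out $2N_n$ \emph{bands}, numbered from the bottom. Divide each plateau into $N_n$ equal \emph{slots}, and number the $2N_n$ slots from the left. Assign to the bands $1,2,3,4,\dots$ the slots
\begin{equation}\label{order}
2,\ 1,\ 4,\ 3,\ \dots,\ 2N_n,\ 2N_n-1 .
\end{equation}
Since $N_n$ is even, the lower $N_n$ bands get the slots of the first plateau. So over its own slot, each band is a rectangle of length $5\tau_{n+1}$ and height $\eta_{n+1}$. Cut the rectangle of band $j$ into five pieces of equal length, and let $Q_j^1$ and $Q_j^2$ be the second and the fourth. These are the boxes of level $n+1$ in $Q$.

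Boxes of the same level have disjoint time intervals. Let $v_n$ be the sum of the fields carried by the boxes of level $n$, and put
\[
w_n=\sum_{i<n}v_i,\qquad v=\sum_{i\ge0}v_i .
\]
The time interval of a box lies in a plateau of each box of lower level that contains it. Hence for each $t$ at most one $v_i(t,\cdot)$ is non-zero. By Lemma \ref{lem:block}, each $w_n$ is Lipschitz and satisfies \eqref{vmod}, and $\norm{v-w_n}_\infty\le\omega(\eta_n)\to0$. So $v$ satisfies \eqref{vmod} and is supported in $Q_0$.

\subsection{Uniqueness of trajectories}

\begin{proof}[Proof of Theorem \ref{thm:ex} (a)]
\emph{Step I. A flow.}
Let $M_n=\prod_{i<n}2N_i$, and let $\mathcal I_n$ be the partition of $[0,\eta_0]$ into $M_n$ equal closed intervals. Attach $Q_0$ to $[0,\eta_0]$. If $Q$ is attached to $I\in\mathcal I_n$, attach $Q_j^1$ and $Q_j^2$ to the $j$-th subinterval $I_j\in\mathcal I_{n+1}$ of $I$. Exactly $2^n$ boxes are then attached to each $I\in\mathcal I_n$.

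Let $h_n(t,c)$ be the flow of $w_n$ with $h_n(0,c)=c$. If $Q$ has level $n$, then $w_n$ vanishes during $T(Q)$. The flow carried by $Q$ moves only interior points and ends at the identity. By induction on $n$ we obtain two facts.
\begin{itemize}
\item[(i)] If $Q$ is attached to $I\in\mathcal I_n$ and $t\in T(Q)$, then $h_n(t,\cdot)$ maps $I$ affinely onto the vertical section of $Q$.
\item[(ii)] $h_{n+1}(t,c)=h_n(t,c)$, unless $c$ is interior to some $I\in\mathcal I_n$ and $t\in T(Q)$ for a box $Q$ attached to $I$. In that case the difference is at most $\eta_n$.
\end{itemize}
Thus $h_n$ converges uniformly to a continuous function $h$, and each $h(\cdot,c)$ solves $y'=v(t,y)$.

The map $h(t,\cdot)$ is non-decreasing, and it is the identity outside $(0,\eta_0)$. By (ii) it agrees with $h_n(t,\cdot)$ at the division points of $\mathcal I_n$. These points become dense, so $h(t,\cdot)$ is strictly increasing. It is therefore a homeomorphism of $\R$, and its inverse $H(t,y)$ is jointly continuous.

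\emph{Step II. There are no other solutions.}
Let $y(t)$ be any solution on an interval, and put $c(t)=H(t,y(t))$. We must show that $c$ is constant. We first note the following.
\begin{itemize}
\item[$(*)$] Suppose that $c$ stays in the interior of some $I\in\mathcal I_n$ during a time interval that meets no $T(Q)$ with $Q$ attached to $I$. Then $c$ is constant on this interval.
\end{itemize}
Indeed, by (i) a box attached to $I'\in\mathcal I_n$ lies in $\{H\in I'\}$. So the solution avoids all boxes of level $n$ and solves the Lipschitz equation $y'=w_n(t,y)$. By (ii) we also have $y(t)=h_n(t,c(t))$. This proves $(*)$.

Suppose that $c$ is not constant. Then it passes from one endpoint to the other of some $I\in\mathcal I_n$. It therefore crosses the interiors of $I_1,\dots,I_{2N_n}$, in this order or the reverse one, during successive disjoint open time intervals. By $(*)$, the crossing of $I_j$ contains a time $s_j$ that lies in the slot of band $j$ in one of the $2^n$ boxes attached to $I$.

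Whenever the slot number decreases from one crossing to the next, the second time must belong to a strictly later box. This can happen at most $2^n-1$ times. But the sequence \eqref{order}, read in either direction, decreases at least $N_n-1\ge2^n$ times. This is a contradiction.
\end{proof}

\subsection{The signed solution}

\begin{proof}[Proof of Theorem \ref{thm:ex} (b) and (c)]
For a family $\mu=(\mu_t)_{0\le t\le1}$ of measures on $\R$, write $\langle\mu,g\rangle=\int_0^1\int g(t,y)\,\mu_t(dy)\,dt$. Let $L=\partial_t+v\partial_y$.

Let $a=(s,h(s,c))$ and $a'=(s',h(s',c))$ be points of $Q_0$ on the same trajectory. The \emph{arc} from $a$ to $a'$ is the family equal to $\operatorname{sign}(s'-s)\,\delta_{h(t,c)}$ for $t$ between $s$ and $s'$, and to zero otherwise. For $\phi\in C^1(\R^2)$, its pairing with $L\phi$ is $\phi(a')-\phi(a)$, whichever of $s,s'$ is larger.

Let $a^-(Q)$ and $a^+(Q)$ be the lower left and upper right corners of a box $Q$, and put $[\phi]_Q=\phi(a^+(Q))-\phi(a^-(Q))$. For $Q$ of level $n$ and $i=1,2$, let $\mu^{Q,i}$ be the sum of the arcs
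\[
a^-(Q)\to a^-(Q_1^i),\qquad a^+(Q_j^i)\to a^-(Q_{j+1}^i),\qquad a^+(Q_{2N_n}^i)\to a^+(Q),
\]
where $1\le j<2N_n$. These arcs exist, since each pair of corners lies on a trajectory $h(\cdot,c)$ with $c$ a division point of $\mathcal I_{n+1}$. Telescoping gives
\begin{equation}\label{tele}
\langle\mu^{Q,i},L\phi\rangle=[\phi]_Q-\sum_j[\phi]_{Q_j^i}.
\end{equation}

The arc from band $j$ to band $j+1$ stays between slots $j-1$ and $j+2$, inclusive. So any given time is covered by at most four such arcs, besides the first and the last arc. Hence $\norm{\mu_t^{Q,i}}\le6$, and $\mu_t^{Q,i}=0$ for $t\notin T(Q)$. Define
\[
\mu=\sum_{n\ge0}2^{-n-1}\sum_{Q\text{ of level }n}\big(\mu^{Q,1}+\mu^{Q,2}\big).
\]
Boxes of one level have disjoint time intervals, so $\norm{\mu_t}\le12$ for all $t$.

By \eqref{tele}, the levels below $n$ contribute
\[
[\phi]_{Q_0}-2^{-n}\sum_{Q\text{ of level }n}[\phi]_Q
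\]
to $\langle\mu,L\phi\rangle$. There are $2^nM_n$ boxes of level $n$, each of diameter at most $2\tau_n$, and $M_n\tau_n=(2/25)^n\to0$. Therefore
\begin{equation}\label{id}
\langle\mu,L\phi\rangle=\phi(1,\eta_0)-\phi(0,0)\qquad\text{for all }\phi\in C^1(\R^2).
\end{equation}

Put $\bar\mu_t=\mu_t-\delta_0$ for $t\le1$, and $\bar\mu_t=\delta_{\eta_0}-\delta_0$ for $t>1$. Since $v(t,0)=v(t,\eta_0)=0$, identity \eqref{id} gives $\int_0^\infty\int L\phi\,d\bar\mu_t\,dt=0$ for all $\phi\in C_c^1(\R^2)$. So $\bar\mu$ is a non-zero solution with zero initial datum, and $\norm{\bar\mu_t}\le13$. This proves (b).

We turn to (c). The maps $(t,h(t,c))\mapsto(t+s,h(t+s,c))$ form a continuous flow on $\R^2$ with bounded speed. They define a Feller semigroup whose generator $\mathcal A$ extends $L$. Let $Y$ be any c\`adl\`ag solution of the martingale problem. Since $L(\phi^2)=2\phi L\phi$, the martingale $\phi(Y_s)-\phi(Y_0)-\int_0^sL\phi(Y_r)\,dr$ has zero predictable quadratic variation, and so it vanishes. Thus $Y$ is almost surely an integral curve of $(1,v)$, and the martingale problem is well-posed by (a).

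Finally, take $f_1,f_2\in C_c^\infty(\R)$ with $f_1=1$ on $[0,1]$, $f_2(0)=0$, and $f_2(\eta_0)=1$. The function $f(t,y)=f_1(t)f_2(H(t,y))$ lies in $D(\mathcal A)$, and $\mathcal Af=f_1'(t)f_2(H(t,y))$ vanishes for $0\le t\le1$. If $C_c^\infty$ were a core, \eqref{id} would extend to $f$ and give
\[
0=\langle\mu,\mathcal Af\rangle=f(1,\eta_0)-f(0,0)=1 .
\]
Hence $C_c^\infty(\R^2)$ is not a core.
\end{proof}

\end{document}
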